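\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\newtheorem{QUES}[THM]{Question}
\theoremstyle{definition}
\newtheorem{EG}[THM]{Example}
\numberwithin{equation}{section}

\newcommand{\none}{\varnothing}
\newcommand{\drop}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[GKK matrices]{GKK matrices and Newton's inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{principal minor, GKK matrix, $\tau$--matrix, Newton's inequalities,
logarithmic submodularity.}
\subjclass{15A15;\ 15A42, 15A45, 05A20.}

\begin{abstract}
Let $c_k$ be the average of the $k$--by--$k$ principal minors of an
$n$--by--$n$ matrix. Holtz and Schneider asked whether every GKK
$\tau$--matrix satisfies Newton's inequalities $c_k^2\geq c_{k-1}c_{k+1}$,
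and whether at least the stable ones do. We show that the answer to both
questions is no, for every $n\geq4$ and every $2\leq k\leq n-2$. More
generally, for $i<j<k$ the inequality $c_j^{k-i}\geq c_i^{k-j}c_k^{j-i}$
holds for all GKK $\tau$--matrices if and only if $i=0$ or $k=n$. In
particular Maclaurin's inequalities do hold, and they hold for every
logarithmically submodular weight function. We also show that every
polynomial with positive coefficients is, to any desired accuracy, a factor
of $\det(I+tA)$ for a real GKK $\tau$--matrix $A$ whose remaining
eigenvalues are positive. Hence $c_1,\ldots,c_{\lceil n/2\rceil}$ can occur
in any order of size.
\end{abstract}

\maketitle

\section{Introduction.}

Problem 5 of Holtz and Schneider \cite{HS} concerns the averages $c_k$ of
the $k$--by--$k$ principal minors of an $n$--by--$n$ matrix $A$. It asks
whether Newton's inequalities
$$c_k^2\geq c_{k-1}c_{k+1}\qquad(1\leq k\leq n-1)$$
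hold whenever $A$ is a \emph{GKK $\tau$--matrix}. This class is defined by
three properties shared by positive definite matrices, nonsingular totally
nonnegative matrices, and nonsingular M--matrices: positive principal
minors, weak sign symmetry, and monotonicity of the least real eigenvalue.
Two special cases are singled out in \cite{HS}, namely M--matrices
(Problem 5a) and stable GKK $\tau$--matrices (Problem 5b). Newton's theorem
covers all matrices with real spectrum. Holtz \cite{Ho2} solved Problem 5a
affirmatively. Br\"and\'en and Huh \cite{BH} strengthened her theorem by
means of Lorentzian polynomials, and Fang and Ma \cite{FM} have recently
given another proof of it. To our knowledge Problems 5 and 5b have remained
open, as has the same question for all GKK matrices.

The problem has a probabilistic relative. The principal minors of a GKK
matrix form a logarithmically submodular weight function, which is a weak
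kind of negative dependence. Borcea, Br\"and\'en and Liggett \cite{BBL} and
Kahn and Neiman \cite{KN} showed that, for general weight functions, even
much stronger kinds of negative dependence do not imply Newton's
inequalities. This does not decide the question for matrices, since the
$2^n$ principal minors depend on only $n^2$ parameters and since there are
conditions on eigenvalues to be met. The closest negative result about
matrices is the theorem of Holtz \cite{Ho1} that a GKK $\tau$--matrix can
be unstable.

In Section 2 we fix the definitions and prove two elementary lemmas. The
first of these, on bordered matrices, is the source of all our examples.

In Section 3 we answer Problems 5 and 5b in the negative. Example 3.1 is a
counterexample of order four with integer entries. Theorem 3.3 shows that
each of Newton's inequalities other than the first and the last can fail by
an arbitrarily large factor, even for stable matrices.

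In Section 4 we find what survives. Theorem 4.1 is that logarithmic
submodularity implies Maclaurin's inequalities, from both ends of the
sequence. With the examples of Section 3, this determines exactly which
three--term consequences of Newton's inequalities are valid for GKK
$\tau$--matrices.

In Section 5 we show that there are no local restrictions on the shape of
$(c_k)$ at all. Theorem 5.3 realizes any polynomial with positive
coefficients, approximately, as a factor of $\det(I+tA)$ for a real GKK
$\tau$--matrix $A$. If the zeros of the polynomial have negative real parts
then $A$ can be taken to be stable.

\section{Inequalities for Principal Minors.}

\noindent 2.1. \ \textsc{three--term inequalities.}\medskip

Let $c_0,c_1,\ldots,c_n$ be nonnegative real numbers. For
$0\leq i<j<k\leq n$, let $N(i,j,k)$ denote the inequality
$$c_j^{k-i}\geq c_i^{k-j}c_k^{j-i}.$$
Three families of these have names:
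\begin{itemize}
\item \emph{Newton's inequalities} are the $N(k-1,k,k+1)$;
\item \emph{Maclaurin's inequalities} are the $N(0,j,k)$;
\item the \emph{reflected Maclaurin inequalities} are the $N(i,j,n)$.
\end{itemize}
When $c_0=1$ the second family says that
$c_1\geq c_2^{1/2}\geq\cdots\geq c_n^{1/n}$. For a positive sequence,
Newton's inequalities imply every $N(i,j,k)$.\bigskip

\noindent 2.2. \ \textsc{classes of matrices.}\medskip

Let $A$ be a complex matrix with rows and columns indexed by a set $E$ of
size $n$. For $S\subseteq E$, let $A(S)$ be the principal submatrix on $S$
and let $A[S]:=\det A(S)$, with $A[\none]:=1$. Let $l_S(A)$ be the least
real eigenvalue of $A(S)$, or $\infty$ if there is none. We write $S+e$ for
$S\cup\{e\}$ when $e\notin S$. A function $\omega:2^E\to[0,\infty)$ is
\emph{logarithmically submodular} if
$$\omega(S)\omega(T)\geq\omega(S\cap T)\omega(S\cup T)$$
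for all $S,T\subseteq E$. If $\omega$ is positive then it suffices to check
that
\begin{equation}\label{local}
\omega(S+i)\,\omega(S+j)\geq\omega(S)\,\omega(S+i+j)
\end{equation}
for all $S$ and all distinct $i,j\notin S$. Following \cite{HS}, the matrix
$A$ is
\begin{itemize}
\item a \emph{P--matrix} if $A[S]>0$ for all $S\subseteq E$;
\item a \emph{GKK matrix} if it is a P--matrix and $S\mapsto A[S]$ is
logarithmically submodular;
\item a \emph{$\tau$--matrix} if $0\leq l_T(A)\leq l_S(A)<\infty$ whenever
$\none\neq S\subseteq T\subseteq E$;
\item \emph{stable} if all its eigenvalues have positive real part.
\end{itemize}
GKK matrices are usually defined as the weakly sign--symmetric P--matrices.
The equivalence of that definition with the one above is the theorem of
Gantmacher, Krein and Carlson; see \cite{Ca,HS}. The $\tau$--matrices were
introduced by Engel and Schneider \cite{ES}.

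Each of the four properties depends only on the principal minors, and each
is preserved by direct sums and by multiplication by a positive scalar.
\bigskip

\noindent 2.3. \ \textsc{polynomials and bordered matrices.}\medskip

Let $f_k(A):=\sum_{|S|=k}A[S]$ and $c_k(A):=f_k(A)/\binom nk$. We use the
polynomials
$$Z(A;t):=\det(I+tA)=\sum_{k=0}^nf_k(A)t^k$$
and
$$\chi_S(A;\lambda):=\det(A(S)-\lambda I)
=\sum_{T\subseteq S}A[T](-\lambda)^{|S|-|T|}.$$
If $A$ is a P--matrix then all real zeros of $\chi_S(A)$ are positive, so
$l_S(A)$ is its least positive zero. Also, a P--matrix is stable if and
only if all zeros of $Z(A)$ have negative real part.

The coefficients of $Z(A)$ can be shifted by adding scalar blocks. For
integers $s,s'\geq0$,
\begin{equation}\label{pad}
\lim_{R\to\infty}R^{-s}Z(A\oplus RI_s\oplus R^{-1}I_{s'};t)=t^sZ(A;t).
\end{equation}
Here and below, limits of polynomials are taken coefficient by coefficient,
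and the degrees are bounded.

\begin{LMA}\label{border}
Let $A$ and $B$ be real matrices indexed by $E$ such that $A-B$ has rank at
most one. Let $e\notin E$, and let $p,q,p',q'$ be real numbers.\\
\textup{(a)}\ There is a real matrix $A^+$ indexed by $E+e$ such that
$$A^+[S]=A[S]\quad\text{and}\quad A^+[S+e]=pA[S]+qB[S]$$
for all $S\subseteq E$. Consequently,
\begin{align*}
\chi_{S+e}(A^+)&=(p-\lambda)\chi_S(A)+q\chi_S(B),\\
Z(A^+)&=(1+pt)Z(A)+qtZ(B).
\end{align*}
\textup{(b)}\ If $(p-q')^2+4p'q>0$ then there is also a real matrix $B^+$
such that $A^+-B^+$ has rank at most one and
$$B^+[S]=B[S]\quad\text{and}\quad B^+[S+e]=p'A[S]+q'B[S]$$
for all $S\subseteq E$.
\end{LMA}
\begin{proof}
Write $A-B=uv^\top$, and let $u_S$ and $v_S$ be the restrictions of $u$ and
$v$ to $S$. The formula for the determinant of a rank one perturbation gives
$$v_S^\top\,\mathrm{adj}(A(S))\,u_S=A[S]-B[S]
=v_S^\top\,\mathrm{adj}(B(S))\,u_S.$$
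For part (a), let
$$A^+:=\begin{pmatrix}A&qu\\ v^\top&p+q\end{pmatrix}.$$
Then $A^+[S+e]=(p+q)A[S]-q(A[S]-B[S])$, as required. The formulae for the
polynomials follow by summing over subsets.

For part (b) we need real $\alpha$ and $\beta$ such that
$$\alpha\beta=p+q-p'-q'\quad\text{and}\quad\beta+q\alpha=p+2q-q'.$$
If $q=0$ then $\beta=p-q'\neq0$, and the first equation determines $\alpha$.
If $q\neq0$ then take $\beta$ and $q\alpha$ to be the zeros of
$$z^2-(p+2q-q')z+q(p+q-p'-q'),$$
the discriminant of which is $(p-q')^2+4p'q>0$. In either case
$(q-\beta)(1-\alpha)=-p'$. Let
$$B^+:=A^+-\begin{pmatrix}u\\ \alpha\end{pmatrix}
\begin{pmatrix}v^\top&\beta\end{pmatrix}
=\begin{pmatrix}B&(q-\beta)u\\ (1-\alpha)v^\top&p'+q'\end{pmatrix}.$$
Then $B^+[S+e]=(p'+q')B[S]+p'(A[S]-B[S])$, as required.
\end{proof}

We call $A^+$ the \emph{$(p,q)$--border} of the pair $(A,B)$.

\begin{LMA}\label{zero}
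Let real polynomials $\varphi_\nu$ converge to $\varphi$. Assume that
$\varphi(0)\neq0$ and that $\varphi$ has a least positive zero $\ell$, which
is simple. Then for large $\nu$ the polynomial $\varphi_\nu$ has a least
positive zero, which is simple and tends to $\ell$.
\end{LMA}
\begin{proof}
For small $\delta>0$ the polynomial $\varphi$ has no zero in
$[0,\ell-\delta]$, it has opposite signs at $\ell\pm\delta$, and $\varphi'$
has no zero in $[\ell-\delta,\ell+\delta]$. For large $\nu$ the same three
statements hold for $\varphi_\nu$.
\end{proof}

\section{Counterexamples to Newton's Inequalities.}

\noindent 3.1. \ \textsc{examples.}\medskip

\begin{EG}
Let
$$A=\begin{pmatrix}
10&0&0&30\\ 9&10&0&30\\ 9&9&10&30\\ 30&30&30&100
\end{pmatrix}.$$
For $S\subseteq\{1,2,3\}$ we have $A[S]=10^{|S|}$ and $A[S+4]=100$. Thus
$$(c_0,\ldots,c_4)=(1,\ 32.5,\ 100,\ 325,\ 100),$$
and $c_2^2=10000<10562.5=c_1c_3$. This is a stable GKK $\tau$--matrix,
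because it has the same principal minors as the matrix $10K_3(10)$ of the
next proposition.
\end{EG}

Fix an integer $m\geq1$ and a real $h>1$, and put $\rho:=1/h$. Let $L$ be
the lower triangular matrix of order $m$ with $1$ on the diagonal and
$1-\rho$ everywhere below it. Subtracting $1-\rho$ from every entry of $L$
leaves an upper triangular matrix $L'$ with $\rho$ on the diagonal. Let
$K=K_m(h)$ be the $(0,h)$--border of $(L,L')$, so that
\begin{equation}\label{K}
K[S]=1\quad\text{and}\quad K[S+e]=h^{1-|S|}
\end{equation}
for all $S\subseteq\{1,\ldots,m\}$. Like the counterexamples of
\cite{BBL,KN}, this weight function is symmetric in all elements but one.
From \eqref{K},
\begin{equation}\label{fK}
f_s(K)=\binom ms+\binom m{s-1}h^{2-s}.
\end{equation}

\begin{PROP}\label{family}
For all $m\geq1$ and $h>1$, $K_m(h)$ is a GKK $\tau$--matrix. Moreover,
$K_3(h)$ is stable.
\end{PROP}
\begin{proof}
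By \eqref{K}, the ratio of the left side of \eqref{local} to the right side
is $h$ if $e\in\{i,j\}$, and is $1$ otherwise. So $K$ is GKK.

We have $l_{\{e\}}(K)=h$. Let $S\subseteq\{1,\ldots,m\}$ have size $s\geq1$.
Then $l_S(K)=1$ and
$$\chi_{S+e}(K)=h(\rho-\lambda)^s-\lambda(1-\lambda)^s.$$
A number $0<\lambda<\rho$ is a zero of this if and only if
$$\lambda\left(\frac{1-\lambda}{\rho-\lambda}\right)^s=h.$$
On this interval the left side increases from $0$ to $\infty$ with
$\lambda$, and it also increases with $s$. Hence $l_{S+e}(K)<\rho<1<h$, and
$l_{S+e}(K)$ decreases as $s$ increases. So $K$ is a $\tau$--matrix.

For $m=3$, \eqref{fK} gives
$$(f_0,\ldots,f_4)=(1,\ h+3,\ 6,\ (h+3)/h,\ 1/h^2).$$
By the Routh--Hurwitz criterion \cite{Ga}, a quartic with positive
coefficients has all its zeros in the open left half--plane if and only if
$f_1f_2f_3>f_0f_3^2+f_1^2f_4$. Here the two sides are $6(h+3)^2/h$ and
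$2(h+3)^2/h^2$, so $K_3(h)$ is stable.
\end{proof}

\medskip\noindent 3.2. \ \textsc{failure at every interior position.}\medskip

\begin{THM}\label{fail}
Let $C>0$.\\
\textup{(a)}\ If $2\leq k\leq n-2$ then there is a real stable GKK
$\tau$--matrix of order $n$ for which $c_{k-1}c_{k+1}>Cc_k^2$.\\
\textup{(b)}\ If $0<i<j<k<n$ then there is a real GKK $\tau$--matrix of
order $n$ for which $c_i^{k-j}c_k^{j-i}>Cc_j^{k-i}$.
\end{THM}
\begin{proof}
For part (b), let $m:=k-i+1$ and $K:=K_m(h)$, and consider
$$A:=K\oplus RI_{i-1}\oplus R^{-1}I_{n-k-1}.$$
This is a GKK $\tau$--matrix of order $n$, by Proposition \ref{family}. By
\eqref{pad}, as $R\to\infty$,
$$\frac{f_i(A)^{k-j}f_k(A)^{j-i}}{f_j(A)^{k-i}}\longrightarrow
\frac{f_1(K)^{k-j}f_m(K)^{j-i}}{f_{j-i+1}(K)^{k-i}}.$$
By \eqref{fK} we have $f_1(K)>h$ and $f_m(K)>1$, while $f_{j-i+1}(K)$ is
bounded as $h\to\infty$ since $j-i+1\geq2$. So the limit can be made as
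large as we please. Replacing each $f$ by $c$ changes the ratio on the left
by a factor depending only on $i,j,k,n$.

Part (a) is the case of three consecutive indices. Then $m=3$, so that $A$
is stable.
\end{proof}

\section{Necessary Conditions.}

The examples of Section 3 leave open the inequalities that involve $c_0$ or
$c_n$. All of these are true, and for a reason that does not involve
matrices.\bigskip

\noindent 4.1. \ \textsc{maclaurin's inequalities.}\medskip

For $\omega:2^E\to[0,\infty)$, let $c_k(\omega)$ be the average of
$\omega(S)$ over the $k$--element subsets of $E$. The next proof combines
two known ideas, and we include the details of both. The concavity of
$(a_j)$ is the principle behind Sz\'asz's inequality \cite{Sz} for geometric
means of principal minors. The convexity of $(d_j)$ is a form of the entropy
contraction of Cryan, Guo and Mousa \cite{CGM}, in the case of a uniform
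matroid.

\begin{THM}\label{mac}
If $\omega:2^E\to[0,\infty)$ is logarithmically submodular then the sequence
$(c_k(\omega))$ satisfies every $N(0,j,k)$ and every $N(i,j,n)$.
\end{THM}
\begin{proof}
The function $S\mapsto\omega(E\drop S)$ is also logarithmically submodular,
and its sequence is the reverse of that of $\omega$. So it suffices to fix
$k$ and prove $N(0,j,k)$ for $0<j<k$. We may assume that $c_0c_k>0$.

Choose a $k$--element set $S$ at random with probability proportional to
$\omega(S)$, and list its elements $e_1,\ldots,e_k$ in uniformly random
order. Let $S_j:=\{e_1,\ldots,e_j\}$. Then $\omega(S_j)>0$, since
$\omega(S_j)\omega(S\drop S_j)\geq\omega(\none)\omega(S)>0$. With $H$
denoting Shannon entropy, for $0\leq j\leq k$ put
$$a_j:=\mathbb{E}\log\omega(S_j)\quad\text{and}\quad
d_j:=\log\binom nj-H(S_j).$$
Let $\pi_j$ be the distribution of $S_j$. By Jensen's inequality,
$$a_j+H(S_j)=\mathbb{E}\log\frac{\omega(S_j)}{\pi_j(S_j)}
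\leq\log\sum_{|T|=j}\omega(T).$$
That is, $a_j-d_j\leq\log c_j$, and equality holds for $j=0$ and for $j=k$.
It is therefore enough to show that $(a_j)$ is concave and that $(d_j)$ is
convex.

Fix $1\leq j\leq k-1$. The sets $S_{j-1}+e_j$ and $S_{j-1}+e_{j+1}$ both
have distribution $\pi_j$. Taking logarithms and expectations in
\eqref{local} gives $2a_j\geq a_{j-1}+a_{j+1}$.

Next, since $H(e_1,\ldots,e_j)=H(S_j)+\log j!$, we have
$$d_j-d_{j-1}=\log(n-j+1)-H(e_j\mid e_1,\ldots,e_{j-1}).$$
Put $M:=n-j+1\geq2$ and $W:=(e_1,\ldots,e_{j-1})$. Given $W$, the elements
$e_j$ and $e_{j+1}$ have the same distribution, and so
$$d_{j+1}-2d_j+d_{j-1}=I(e_j;e_{j+1}\mid W)+\log(1-1/M),$$
in which $I$ denotes mutual information. Condition on a value of $W$. Let
$\pi(x,y)$ be the joint distribution of $(e_j,e_{j+1})$, and let $\pi(x)$ be
the common marginal, which is supported on at most $M$ points. Since
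$e_j\neq e_{j+1}$, Jensen's inequality bounds the negative of their mutual
information by
$$\mathbb{E}\log\frac{\pi(e_j)\pi(e_{j+1})}{\pi(e_j,e_{j+1})}
\leq\log\sum_{x\neq y}\pi(x)\pi(y)\leq\log(1-1/M).$$
Averaging over $W$ shows that $d_{j+1}-2d_j+d_{j-1}\geq0$.
\end{proof}

\medskip\noindent 4.2. \ \textsc{the valid three--term inequalities.}\medskip

\begin{CORO}\label{dichotomy}
For $0\leq i<j<k\leq n$, the following are equivalent:\\
\textup{(a)}\ every GKK matrix of order $n$ satisfies $N(i,j,k)$;\\
\textup{(b)}\ every real GKK $\tau$--matrix of order $n$ satisfies
$N(i,j,k)$;\\
\textup{(c)}\ $i=0$ or $k=n$.
\end{CORO}
\begin{proof}
Clearly (a) implies (b). Theorem \ref{fail}(b) shows that (b) implies (c),
and Theorem \ref{mac} shows that (c) implies (a).
\end{proof}

In particular, the first and last of Newton's inequalities hold for every
GKK matrix. So the order of Example 3.1 is the least possible, and the range
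of $k$ in Theorem \ref{fail}(a) cannot be enlarged.

A nonzero weight function $\omega$ is \emph{Rayleigh} if, for every choice
of positive numbers $(y_e)$, any two distinct elements are nonpositively
correlated in the probability measure proportional to
$\omega(S)\prod_{e\in S}y_e$. Theorem 4.4 of Wagner \cite{Wa} states that
such an $\omega$ is logarithmically submodular. The conjecture in \cite{Wa}
that it satisfies Newton's inequalities is false \cite{BBL,KN}, but Theorem
\ref{mac} gives the following part of it.

\begin{CORO}
If $\omega$ is Rayleigh then $(c_k(\omega))$ satisfies Maclaurin's
inequalities and the reflected Maclaurin inequalities.
\end{CORO}

\section{Sufficient Conditions.}

We now build GKK $\tau$--matrices for which a long run of coefficients is
prescribed. The plan is to carry out Horner's rule on $Z(A)$, with one
border to multiply by $t$ and another to add the next coefficient.\bigskip

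\noindent 5.1. \ \textsc{admissible pairs.}\medskip

Lemma \ref{border} treats $A$ and $B$ as the deletion and the contraction of
one auxiliary element, along which a small new piece is attached. This is
the pattern of the two--sum of matroids, which Choe and Wagner \cite{CW} and
Wagner \cite{Wa} used to propagate the Rayleigh condition. Here we propagate
logarithmic submodularity and eigenvalue monotonicity instead, and for this
we carry some strict inequalities along.

A pair $(A,B)$ of real P--matrices indexed by $E$, with $A-B$ of rank at
most one, is \emph{admissible} if the following hold:
\begin{itemize}
\item[(i)] $A$ is a GKK $\tau$--matrix;
\item[(ii)] the principal minors of $B$ satisfy every instance of
\eqref{local} strictly;
\item[(iii)] the ratio $r(S):=A[S]/B[S]$ satisfies $r(S)<r(T)$ for all
$S\subsetneq T$;
\item[(iv)] for every $S\neq\none$, the number $l_S(B)$ is a simple zero of
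$\chi_S(B)$, and $l_S(B)<l_S(A)$, and $l_T(B)<l_S(B)$ for all
$T\supsetneq S$.
\end{itemize}
For example, the matrices $(R)$ and $(\eta)$ of order one form an admissible
pair when $0<\eta<R$.

\begin{LMA}\label{one}
Let $(A,B)$ be admissible, and let $(p,q)$ be $(R,0)$ or $(0,R)$ for some
$R>0$. Assume that the $(p,q)$--border $A^+$ is a $\tau$--matrix. Then for
all sufficiently small $\eta>0$ there is a matrix $B^+$ such that
$(A^+,B^+)$ is admissible and
$$B^+[S]=B[S]\quad\text{and}\quad B^+[S+e]=\eta B[S]-\eta^3A[S]$$
for all $S\subseteq E$.
\end{LMA}
\begin{proof}
Throughout the proof $\eta$ is small. With $(p',q')=(-\eta^3,\eta)$, the
quantity $(p-q')^2+4p'q$ is either $(R-\eta)^2$ or $\eta^2-4R\eta^3$, and so
is positive. Lemma \ref{border}(b) provides $B^+$. Both $A^+$ and $B^+$ are
P--matrices, and the minors of $A^+$ do not depend on $\eta$.

For (i) we must check \eqref{local} for $A^+$. If $i,j\in E$ then it is an
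instance of \eqref{local} for $A$ or for $B$. If $j=e$ then it says that
$A^+[S+e]/A^+[S]=p+q/r(S)$ does not increase with $S$, which is true by
(iii).

For (ii), the instances with $i,j\in E$ concern the functions $B[S]$ and
$B[S]-\eta^2A[S]$. They are strict for the first function, and hence also
for the second. The instances with $j=e$ are strict because
$$B^+[S+e]/B^+[S]=\eta(1-\eta^2r(S))$$
is strictly decreasing in $S$.

For (iii), the new ratio agrees with $r$ on subsets of $E$, and
$$\frac{A^+[S+e]}{B^+[S+e]}=\frac{p\,r(S)+q}{\eta(1-\eta^2r(S))}.$$
This is strictly increasing in $S$, and it exceeds $r(E)$.

For (iv), nothing has changed on subsets of $E$. For every $S\subseteq E$,
including $S=\none$,
\begin{equation}\label{chiB}
\chi_{S+e}(B^+;\lambda)=(\eta-\lambda)\chi_S(B;\lambda)
-\eta^3\chi_S(A;\lambda).
\end{equation}
Thus, as polynomials in $z$,
\begin{equation}\label{scale}
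\lim_{\eta\to0}\eta^{-1}\chi_{S+e}(B^+;\eta z)=(1-z)B[S].
\end{equation}
By Lemma \ref{zero}, $\lambda_S:=l_{S+e}(B^+)$ is a simple zero of
\eqref{chiB}, and $\lambda_S/\eta\to1$. Substituting $\lambda_S$ into
\eqref{chiB} gives
$$\lambda_S=\eta-\eta^3\frac{\chi_S(A;\lambda_S)}{\chi_S(B;\lambda_S)}
=\eta-\eta^3\bigl(r(S)+o(1)\bigr).$$
By (iii), $\lambda_S$ is strictly decreasing in $S$. Since $\lambda_S\to0$,
it is also less than $l_{S+e}(A^+)$ and less than $l_T(B)$ for every
nonempty $T\subseteq E$. This verifies (iv).
\end{proof}

\begin{LMA}\label{two}
Let $(A,B)$ be an admissible pair of order $n$, and let $\gamma>0$. There
are admissible pairs $(A_\nu,B_\nu)$ of order $n+2$ and numbers $R_\nu>0$
such that, as $\nu\to\infty$,
$$R_\nu^{-1}Z(A_\nu)\to t\,\bigl(Z(A)+\gamma Z(B)\bigr)
\quad\text{and}\quad Z(B_\nu)\to Z(B).$$
\end{LMA}
\begin{proof}
First, let $D$ be the $(0,h)$--border of $(A,B)$, with new element $y$. We
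claim that $D$ is a $\tau$--matrix for all large $h$. For
$\none\neq S\subseteq E$,
$$h^{-1}\chi_{S+y}(D)=\chi_S(B)-h^{-1}\lambda\chi_S(A),$$
so $l_{S+y}(D)\to l_S(B)$ as $h\to\infty$, by Lemma \ref{zero}. Also
$l_{\{y\}}(D)=h$. By the strict inequalities in (iv), for large $h$ the
number $l_{S+y}(D)$ decreases with $S$, and it is less than $l_S(A)=l_S(D)$
when $S\neq\none$. Since $A$ is a $\tau$--matrix, the claim follows.

Now fix $R$ so large that the claim holds for $h:=\gamma R$. Let $A'$ be the
$(R,0)$--border of $(A,B)$, with new element $x$. It has the principal
minors of $A\oplus(R)$, so it is a $\tau$--matrix. For small $\eta$, Lemma
\ref{one} gives an admissible pair $(A',B')$. Let $A''$ be the
$(0,h)$--border of $(A',B')$, with new element $y$.

We show that $A''$ is a $\tau$--matrix if $\eta$ is small enough. On $E+x$
and on $E+y$ it has the principal minors of $A'$ and of $D$, respectively.
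These are $\tau$--matrices that do not depend on $\eta$. For $S\subseteq E$,
$$\chi_{S+x+y}(A'')=h\chi_{S+x}(B')-\lambda(R-\lambda)\chi_S(A),$$
and so, by \eqref{scale},
$$\lim_{\eta\to0}\eta^{-1}\chi_{S+x+y}(A'';\eta z)=h(1-z)B[S]-RzA[S].$$
Lemma \ref{zero} gives
$$l_{S+x+y}(A'')=\eta\left(\frac{\gamma}{\gamma+r(S)}+o(1)\right).$$
For small $\eta$ this decreases with $S$, by (iii). It tends to zero, so it
is also less than $l_T(A'')$ for every nonempty $T$ that omits $x$ or $y$.
Thus $A''$ is a $\tau$--matrix.

A second use of Lemma \ref{one}, with a small parameter $\eta'$, gives an
admissible pair $(A'',B'')$. We have
$$R^{-1}Z(A'')=(R^{-1}+t)Z(A)+\gamma tZ(B').$$
Also, $Z(B')\to Z(B)$ as $\eta\to0$, and $Z(B'')\to Z(B')$ as $\eta'\to0$.
Taking $R$ large, then $\eta$ small, and then $\eta'$ small produces the
required sequence.
\end{proof}

\medskip\noindent 5.2. \ \textsc{prescribing a factor.}\medskip

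\begin{THM}\label{univ}
Let $P(t)=a_0+a_1t+\cdots+a_mt^m$ have positive coefficients, and let
$\eps>0$. There are a real GKK $\tau$--matrix $A$ of order $2m+1$ and a
constant $\kappa>0$ such that
$$\kappa\det(I+tA)=\widetilde P(t)\,(t+\delta_0)\prod_{i=1}^m(1+\delta_it).$$
Here $0<\delta_i<\eps$ for $0\leq i\leq m$, and $\widetilde P$ is a real
polynomial of degree $m$ whose coefficients differ from those of $P$ by less
than $\eps$.
\end{THM}
\begin{proof}
By decreasing $\eps$ we may assume that every such $\widetilde P$ has
positive coefficients and has all its zeros in the annulus
$\eps<|t|<1/\eps$. For $0\leq j\leq m$, let $\U_j$ be the set of all
polynomials
$$\widetilde P(t)\,(t+\delta_0)\prod_{i=1}^j(1+\delta_it)$$
with $\widetilde P$ as in the statement, $-\eps<\delta_0<\eps$, and
$\eps>\delta_1>\cdots>\delta_j>0$. The zeros $-\delta_0$ and $-1/\delta_i$
are simple, so $\U_j$ is an open set of real polynomials of degree $m+j+1$.
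We need the following observation.

\smallskip\noindent
$(*)$\ \emph{Let $j<m$, and let real polynomials $Q^{(\nu)}$ of degree
$m+j+2$ with positive leading coefficients converge to $Q\in\U_j$. Then
$Q^{(\nu)}\in\U_{j+1}$ for large $\nu$.}
\smallskip

\noindent Indeed, exactly one zero of $Q^{(\nu)}$ tends to infinity, and for
large $\nu$ it is real because nonreal zeros come in conjugate pairs. So
$Q^{(\nu)}=(1+\delta t)\widehat Q$, with $\delta\to0$ and $\widehat Q\to Q$.
For large $\nu$ we have $\widehat Q\in\U_j$, and comparison of leading
coefficients shows that $\delta>0$. This proves $(*)$.

We show by induction on $j$ that for $0\leq j\leq m$ there are an admissible
pair $(A,B)$ of order $2j+1$ and a constant $\kappa>0$ for which
\begin{equation}\label{Q}
Q_j:=\kappa\,t^{m-j}Z(A)+Z(B)\sum_{i=0}^{m-j-1}a_it^{i+1}
\end{equation}
is in $\U_j$. Any polynomial of the form \eqref{Q} has nonnegative
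coefficients and degree exactly $m+j+1$.

For $j=0$, take $A=(R)$, $B=(1/R)$ and $\kappa=a_m/R$. As $R\to\infty$ we
have $Q_0\to tP(t)\in\U_0$, so $Q_0\in\U_0$ for large $R$.

For the induction step let $j<m$, and apply Lemma \ref{two} to $(A,B)$ with
$\gamma:=a_{m-j-1}/\kappa$. The pair $(A_\nu,B_\nu)$ and the constant
$\kappa/R_\nu$ give
$$Q_{j+1}=\frac{\kappa}{R_\nu}\,t^{m-j-1}Z(A_\nu)
+Z(B_\nu)\sum_{i=0}^{m-j-2}a_it^{i+1}.$$
As $\nu\to\infty$ this tends to
$$t^{m-j}\bigl(\kappa Z(A)+a_{m-j-1}Z(B)\bigr)
+Z(B)\sum_{i=0}^{m-j-2}a_it^{i+1}=Q_j.$$
By $(*)$, $Q_{j+1}\in\U_{j+1}$ for large $\nu$.

When $j=m$ the sum in \eqref{Q} is empty, so $\kappa Z(A)\in\U_m$. Its
constant term is positive, and hence $\delta_0>0$.
\end{proof}

The next result is in the spirit of the theorem of Alavi, Malde, Schwenk and
Erd\H{o}s \cite{AMSE} that the independence sequence of a graph is
unconstrained.

\begin{CORO}\label{free}
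Let $w:=\lceil n/2\rceil$, and let $b_1,\ldots,b_w$ and $\eps$ be positive.
There are a real GKK $\tau$--matrix $A$ of order $n$ and a constant
$\kappa>0$ such that $|\kappa c_k(A)-b_k|<\eps$ for all $1\leq k\leq w$. In
particular, each of the $w!$ strict orderings of $c_1,\ldots,c_w$ occurs.
\end{CORO}
\begin{proof}
Apply Theorem \ref{univ} with $m=w-1$ and $a_i=\binom n{i+1}b_{i+1}$. As the
error in that theorem tends to zero, $\kappa Z(A)\to tP(t)$. If $n$ is even
then add one small scalar block, as in \eqref{pad}.
\end{proof}

\begin{CORO}\label{stable}
If all zeros of $P$ have negative real part then the matrix in Theorem
\textup{\ref{univ}} can be taken to be stable. In particular, for every
$s\geq1$ there is a real stable GKK $\tau$--matrix of order $4s+1$ for which
$$c_1>c_2<c_3>c_4<\cdots>c_{2s}<c_{2s+1}.$$
\end{CORO}
\begin{proof}
For small $\eps$ the zeros of $\widetilde P$ have negative real part, and
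the other zeros of $Z(A)$ are negative. For the second statement take
$P(t)=(1+\theta t+t^2)^s$ with $\theta>0$ small. Its coefficients of even
degree are at least $1$, and those of odd degree are positive and tend to
zero with $\theta$.
\end{proof}

\medskip\noindent 5.3. \ \textsc{summary and questions.}\medskip

For GKK $\tau$--matrices of order $n$, the position is now as follows.
\begin{itemize}
\item Maclaurin's inequalities hold from both ends.
\item Every other inequality $N(i,j,k)$ can fail by an unbounded factor.
\item Assuming stability does not restore any of the failed Newton
inequalities.
\item Up to a common factor, the vectors $(c_1,\ldots,c_{\lceil n/2\rceil})$
are dense in the positive orthant.
\end{itemize}

We do not claim that the length $\lceil n/2\rceil$ is best possible.

\begin{QUES}
For given $n$, what is the largest $w$ for which the conclusion of Corollary
\textup{\ref{free}} holds?
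\end{QUES}

Borcea, Br\"and\'en and Liggett \cite{BBL} consider the smaller class of
\emph{Rayleigh matrices}, the P--matrices whose principal minors form a
Rayleigh weight function. Example 3.1 is not in this class, since summing
out the fourth element leaves the weights $10^{|S|}+100$, which violate
\eqref{local}. Our results do not decide whether Rayleigh matrices satisfy
Newton's inequalities.

\begin{thebibliography}{99}

\bibitem{AMSE} Y. Alavi, P. J. Malde, A. J. Schwenk, and P. Erd\H{o}s,
\emph{The vertex independence sequence of a graph is not constrained},
Congr. Numer. \textbf{58} (1987), 15--23.

\bibitem{BBL} J. Borcea, P. Br\"and\'en, and T. M. Liggett,
\emph{Negative dependence and the geometry of polynomials},
J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

\bibitem{BH} P. Br\"and\'en and J. Huh,
\emph{Lorentzian polynomials},
Ann. of Math. \textbf{192} (2020), 821--891.

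\bibitem{Ca} D. Carlson,
\emph{Weakly sign--symmetric matrices and some determinantal inequalities},
Colloq. Math. \textbf{17} (1967), 123--129.

\bibitem{CW} Y.-B. Choe and D. G. Wagner,
\emph{Rayleigh matroids},
Combin. Probab. Comput. \textbf{15} (2006), 765--781.

\bibitem{CGM} M. Cryan, H. Guo, and G. Mousa,
\emph{Modified log--Sobolev inequalities for strongly log--concave
distributions}, Ann. Probab. \textbf{49} (2021), 506--525.

\bibitem{ES} G. M. Engel and H. Schneider,
\emph{The Hadamard--Fischer inequality for a class of matrices defined by
eigenvalue monotonicity}, Linear and Multilinear Algebra \textbf{4} (1976),
155--176.

\bibitem{FM} H. Fang and B. Ma,
\emph{G{\aa}rding polynomials}, arXiv:2604.27755.

\bibitem{Ga} F. R. Gantmacher,
\emph{The Theory of Matrices}, Vol. 2, Chelsea, New York, 1959.

\bibitem{Ho1} O. Holtz,
\emph{Not all GKK $\tau$--matrices are stable},
Linear Algebra Appl. \textbf{291} (1999), 235--244.

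\bibitem{Ho2} O. Holtz,
\emph{M--matrices satisfy Newton's inequalities},
Proc. Amer. Math. Soc. \textbf{133} (2005), 711--717.

\bibitem{HS} O. Holtz and H. Schneider,
\emph{Open problems on GKK $\tau$--matrices},
Linear Algebra Appl. \textbf{345} (2002), 263--267; arXiv:math/0109030.

\bibitem{KN} J. Kahn and M. Neiman,
\emph{Negative correlation and log--concavity},
Random Structures Algorithms \textbf{37} (2010), 367--388.

\bibitem{Sz} O. Sz\'asz,
\emph{\"Uber eine Verallgemeinerung des Hadamardschen Determinantensatzes},
Monatsh. Math. Phys. \textbf{28} (1917), 253--257.

\bibitem{Wa} D. G. Wagner,
\emph{Negatively correlated random variables and Mason's conjecture for
independent sets in matroids}, Ann. Comb. \textbf{12} (2008), 211--239;
arXiv:math/0602648.

\end{thebibliography}

\end{document}
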